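# Fixing the loci: a short proof of the coalescent point process limit for the branching process with recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foutel-Rodier and Schertzer proved that the branching process with recombination, conditioned to survive, converges to the Brownian coalescent point process, and that its genealogical and chromosomal distances coincide in the limit. We give a short elementary proof. Once the positions of $k$ individuals on the chromosome are fixed, the expected number of $k$-tuples with a given genealogy is an explicit product, and one application of dominated convergence gives all moments. We also prove the survival estimate that the original proof imports. The argument yields a stronger theorem: the iterated limit, $N\to\infty$ and then $R\to\infty$, becomes a limit as $R\to\infty$ that is uniform in $N\ge R$.

## 1. Introduction

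### The model

Fix $t>0$. Let $2\le R\le N$, and assume that $n=\lfloor tN\rfloor\ge2$. The root carries the interval $[0,R]$. An individual carrying $I$ has a Poisson$(1+|I|/N)$ number of children. Each child independently is recombinant with probability $2|I|/(N+|I|)$. For a recombinant child, $I$ is cut at a uniform point and the child receives one of the two pieces, chosen by a fair coin. The other children receive $I$.

Let $T_n$ be generation $n$ and $Z_n$ its size. For $u\in T_n$, let $I_u$ be its interval and $M_u$ an independently chosen uniform point of $I_u$. Write $|u\wedge v|$ for the generation of the most recent common ancestor of $u$ and $v$. As in [5], set
$$
d(u,v)=1-\frac{\log\big(1+(R-1)|u\wedge v|/n\big)}{\log R},\qquad
D(u,v)=\frac{\log(|M_u-M_v|\vee2)}{\log R},
$$
$$
\mathcal X_{N,R}=\Big(T_n,\ d,\ D,\ \frac1{tN\log R}\sum_{u\in T_n}\delta_{(u,|I_u|)}\Big).
$$

A *space* is a quadruple $(X,d,D,\mu)$, where $d,D:X^2\to[0,1]$ are symmetric and measurable, and $\mu$ is a finite measure on $X\times[0,\infty)$. The second coordinate is the *mark*. Let $\nu_k$ be the image of $\mu^{\otimes k}$ under the map
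$$
(x_i,y_i)_{i\le k}\mapsto\big((d(x_i,x_j))_{i<j},\ (D(x_i,x_j))_{i<j},\ (y_i)_{i\le k}\big).
$$
The *marked Gromov-weak topology* [3, 5, 7] is the topology of weak convergence of every $\nu_k$.

Let $P$ be a Poisson process on $(0,\infty)\times(0,1)$ with intensity $\mathrm dy\otimes h^{-2}\mathrm dh$. Let $d_P(y,y')$ be the largest height $h$ of an atom between $y$ and $y'$. Let $Y$ be an independent exponential variable of mean $1$, and write $\mathrm{Exp}(t)$ for the exponential law of mean $1/t$. The limit object is the Brownian coalescent point process [9] with independent marks:
$$
\mathcal C=\big((0,Y),\ d_P,\ d_P,\ \mathrm{Leb}\otimes\mathrm{Exp}(t)\big).
$$

### The result

**Theorem.** *Convergence of spaces below is in distribution for the marked Gromov-weak topology.*

*(a) Let $R\to\infty$, with $N\ge R$ varying arbitrarily. Then $\mathbb P(Z_n>0)\sim R/(N\log R)$, and $\mathcal X_{N,R}$ conditioned on $Z_n>0$ converges to $\mathcal C$.*

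*(b) For fixed $R$, the space $\mathcal X_{N,R}$ conditioned on $Z_n>0$ converges as $N\to\infty$.*

*Consequently, conditionally on survival, $\lim_{R\to\infty}\lim_{N\to\infty}\mathcal X_{N,R}=\mathcal C$.*

The last statement is the main theorem of Foutel-Rodier and Schertzer [5, Theorem 2]. Forgetting $D$ gives their Theorem 1. It follows from (a) and (b), because (a) says that the Prokhorov distance to the law of $\mathcal C$ tends to $0$ uniformly in $N\ge R$.

### Previous work and what is new

Baird, Barton and Etheridge [1] introduced the model. They computed $\mathbb EZ_n$, studied moments of the surviving material, and derived the asymptotic survival probability.

The only proof of the limit theorem that I know is the one in [5]. It uses:

- a $k$-spine change of measure, with an ansatz for the branching times;
- Skorokhod convergence of the spines, and their entrance law at infinity;
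- uniform integrability estimates for negative powers of the spine lengths;
- a separate comparison of the two distances;
- a de Finetti theorem for non-separable ultrametric spaces;
- the survival estimate, quoted from [1].

Later papers developed moment recursions for branching diffusions [6, 10]. Foutel-Rodier [4] gave a method of moments that needs no survival estimate, but it then conditions on non-negligible mass instead of survival.

The present proof uses none of the first five ingredients, and it proves the sixth (Lemma 5). The uniformity in (a) is also new, to my knowledge. It includes the regime of [1], in which the map length $R/N$ is fixed and the number of generations grows. The general theorems on spines and ultrametric spaces in [5] are neither used nor reproved.

Beyond textbook probability, the only result quoted is a standard compactness criterion. It is used in the last step of Section 6, to represent the limit in (b) as a space.

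### The idea

Fix two loci at distance $g$. The expected number of pairs of individuals that carry these respective loci and split at generation $m$ is exactly $(1-g/N)^m$. So the split occurs at a generation of order $N/g$, which is why $d\approx D$. The total weight is about $N/g$, and $\log g/\log R$ is uniform under $\mathrm dg/g$, which is why $\mathcal C$ appears. Sections 2 and 3 do the same computation with $k$ loci.

Fixed loci, products of inverse spans and the logarithmic scale appear in the work of Lambert, Miró Pina and Schertzer [8] on a different, backward-in-time model. Obtaining the moments $k!$ from ordered integrals goes back to Darling and Kac [2]. The use of moments for this problem and formula (8) are from [5]. Lemma 6 is a variant of the method of moments in [4].

## 2. An exact formula

The intervals of the children of an individual carrying $I=[\alpha,\beta]$ form a Poisson process with intensity
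$$
\Big(1-\frac{|I|}N\Big)\delta_I+\frac1N\int_\alpha^\beta\big(\delta_{[\alpha,z]}+\delta_{[z,\beta]}\big)\,\mathrm dz. \tag{1}
$$
Hence, for an interval $J\subseteq I$, the mean number of children whose interval contains $J$ is
$$
1-\frac{|I|}N+\frac{|I|-|J|}N=1-\frac{|J|}N. \tag{2}
$$
This does not depend on $I$, so we never need to follow intervals along a lineage.

Let $u_1,\dots,u_k\in T_n$ be distinct, and write $[k]=\{1,\dots,k\}$. Label each vertex of their ancestral tree by the set of $i$ such that $u_i$ equals or descends from that vertex. The labels form a *hierarchy* $\mathcal B$: a family of nonempty subsets of $[k]$, containing $[k]$ and the singletons, any two of which are nested or disjoint.

Let $n_B$ be the number of non-root vertices with label $B$. We call $(\mathcal B,(n_B))$ the *genealogy* of the tuple. The possible integer vectors $(n_B)$, called *admissible*, are those with
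$$
n_{[k]}\ge0,\qquad n_B\ge1\ \text{ for }B\ne[k],\qquad\sum_{B\ni i}n_B=n\ \text{ for every }i.
$$
Moreover, $|u_i\wedge u_j|=\sum_{B\ni i,j}n_B$.

Let $\mathcal B^\circ$ be the set of non-singletons in $\mathcal B$. An admissible vector is determined by its values on $\mathcal B^\circ$. Each $B\in\mathcal B^\circ$ splits into $c_B\ge2$ maximal smaller members of $\mathcal B$, and $\sum_{B\in\mathcal B^\circ}(c_B-1)=k-1$. The hierarchy is *binary* if every $c_B$ equals $2$.

**Lemma 1.** *Let $J_1,\dots,J_k\subseteq[0,R]$ be closed intervals, and let $s_B$ be the length of the convex hull $J_B$ of $\bigcup_{i\in B}J_i$. The expected number of $k$-tuples with genealogy $(\mathcal B,(n_B))$ such that $J_i\subseteq I_{u_i}$ for all $i$ is*
$$
\prod_{B\in\mathcal B}(1-s_B/N)^{n_B}.
$$

*Proof.* Intervals decrease along lineages. So such a tuple is the same thing as a root-preserving embedding of the labelled tree in the family tree, in which every vertex labelled $B$ goes to an individual whose interval contains $J_B$.

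Build the embedding one generation at a time. Suppose a vertex has been placed and its children have labels $B_1,\dots,B_c$, where $c\ge1$. The factorial moment measures of a Poisson process are the powers of its intensity. By (2), the expected number of ways to place these children on distinct individuals is therefore $\prod_j(1-s_{B_j}/N)$, whatever the past. Distinct individuals reproduce independently, so these factors multiply. ∎

The next lemma will show that a single hierarchy dominates. Given distinct $a_1,\dots,a_{k-1}>0$, define an ultrametric on $[k]$ by
$$
H_{ij}=\max(a_i,\dots,a_{j-1})\qquad(i<j).
$$
Let $h_B$ be the $H$-diameter of $B$. The closed balls of $H$ form a binary hierarchy $\mathcal B_a$. It is obtained by cutting $[k]$ at the largest $a_i$ and repeating in each part.

**Lemma 2.** *Every hierarchy satisfies $\sum_{B\in\mathcal B^\circ}(c_B-1)h_B\ge\sum_ia_i$, with equality if and only if $\mathcal B=\mathcal B_a$.*

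*Proof.* Let $y\ge0$. The closed balls of radius $y$ partition $[k]$ into $1+\#\{i:a_i>y\}$ sets. The maximal members of $\mathcal B$ of diameter at most $y$ partition $[k]$ into $1+\sum_{B:\,h_B>y}(c_B-1)$ sets. The second partition refines the first. Integrating the difference of the two counts over $y$ gives the inequality.

Both counts are right-continuous in $y$. So equality holds exactly when the partitions agree for all $y$, that is, when $\mathcal B_a\subseteq\mathcal B$. A binary hierarchy is contained in no other hierarchy. ∎

## 3. The moments

In Sections 3–5, limits are taken along an arbitrary sequence with $N\ge R\to\infty$.

Write $I_u=[M_u-L_u,M_u+L'_u]$. For a tuple $(u_1,\dots,u_k)$, let $d$ and $D$ denote its two distance matrices, and put $L=(L_{u_i})_i$ and $L'=(L'_{u_i})_i$. Define a measure $\Lambda_k$ by
$$
\Lambda_k(g)=\frac1{R(N\log R)^{k-1}}\ \mathbb E\sum_{\substack{u_1,\dots,u_k\in T_n\\ M_{u_1}<\dots<M_{u_k}}}g(d,D,L,L')\prod_{i=1}^k|I_{u_i}|.
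$$

**Proposition 3.** *$\Lambda_k$ converges weakly to the law of $(H,H,\xi,\xi')$. Here $a_1,\dots,a_{k-1}$ are uniform on $(0,1)$, the variables $\xi_i,\xi_i'$ $(i\le k)$ have law $\mathrm{Exp}(t)$, and all are independent.*

*Proof.* Convergence of distribution functions implies weak convergence. It therefore suffices to treat
$$
g=f(d,D)\prod_i\mathbf 1\{L_i\ge\ell_i,\ L'_i\ge\ell'_i\},
$$
with $f$ continuous, $0\le f\le1$ and $\ell_i,\ell_i'\ge0$.

Given the intervals, the $M_u$ are independent with densities $\mathbf 1_{I_u}/|I_u|$. These densities cancel the weights $|I_{u_i}|$. With $J_i=[x_i-\ell_i,x_i+\ell_i']$, Lemma 1 gives
$$
\Lambda_k(g)=\frac1{R(\log R)^{k-1}}\int_{x_1<\dots<x_k}\sum_{\mathcal B}W_{\mathcal B}(x)\,\mathrm dx, \tag{3}
$$
where $W_{\mathcal B}(x)=0$ unless every $J_i$ lies in $[0,R]$, and in that case
$$
W_{\mathcal B}(x)=N^{1-k}\sum_{(n_B)\text{ admissible}}f(d,D)\prod_{B\in\mathcal B}(1-s_B/N)^{n_B}.
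$$
Here $d$ is computed from $(n_B)$, and $D$ from $x$.

Substitute $x_1=Rz$ and $x_{i+1}-x_i=R^{a_i}-1$. The gaps are at most $R\le R^2-1$, so
$$
\Lambda_k(g)=\int_0^1\mathrm dz\int_{(0,2)^{k-1}}\mathrm da\ \sum_{\mathcal B}R^{\sum_ia_i}\,W_{\mathcal B}.
$$
We may assume that the $a_i$ are distinct and different from $1$, and that $0<z<1$.

*Domination.* For $0\le s\le N$,
$$
\sum_{m=0}^n(1-s/N)^m\le\min(n+1,N/s)\le\frac{(t+2)N}{1+s}.
$$
Wherever $W_{\mathcal B}\ne0$, we have $R^{h_B}\le1+s_B\le2N$. Hence, with constants depending only on $k$ and $t$,
$$
W_{\mathcal B}\le C\prod_{B\in\mathcal B^\circ}N^{2-c_B}R^{-h_B}\le C'\prod_{B\in\mathcal B^\circ}R^{-(c_B-1)h_B}.
$$
By Lemma 2, $R^{\sum a_i}W_{\mathcal B}$ is at most $C'$, and it tends to $0$ unless $\mathcal B=\mathcal B_a$.

*The remaining term.* If some $a_i>1$, the integrand is eventually $0$. Otherwise every $J_i$ eventually lies in $[0,R]$. Take $\mathcal B=\mathcal B_a$. For $B\in\mathcal B^\circ$ we have $s_B\sim R^{h_B}$, so $s_B\to\infty$ and $s_B/N\to0$. Since $\sum_Bh_B=\sum_ia_i$,
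$$
R^{\sum a_i}W_{\mathcal B}=(1+o(1))\sum_{(n_B)\text{ admissible}}f(d,D)\prod_{i=1}^k\Big(1-\frac{|J_i|}N\Big)^{n_{\{i\}}}\prod_{B\in\mathcal B^\circ}\frac{s_B}N\Big(1-\frac{s_B}N\Big)^{n_B}.
$$

The last product is the law of independent geometric variables $(n_B)_{B\in\mathcal B^\circ}$. Under this law, each $n_BR^{h_B}/N$ converges in distribution to $\mathrm{Exp}(1)$. So these variables define an admissible vector with probability tending to $1$, and $n_{\{i\}}/N\to t$ in probability.

For $i\ne j$, the smallest ball containing $i$ and $j$ has diameter $H_{ij}$. Therefore
$$
\frac1n\sum_{B\ni i,j}n_B=R^{-H_{ij}+o(1)}\quad\text{in probability},
$$
which gives $d_{ij}\to H_{ij}$ in probability. Also $|x_i-x_j|\sim R^{H_{ij}}$, so $D_{ij}\to H_{ij}$.

The term thus tends to $f(H,H)e^{-t\sum_i|J_i|}$. By dominated convergence,
$$
\Lambda_k(g)\to e^{-t\sum_i(\ell_i+\ell_i')}\int_{(0,1)^{k-1}}f(H,H)\,\mathrm da.\qquad∎
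$$

We regard $\nu_k$ as a measure on the compact set $E_k=[0,1]^{k(k-1)}\times[0,\infty]^k$. Let $E_k^+$ be the open subset on which all marks are nonzero. Define
$$
Q_{N,R}=\frac{N\log R}R\ \mathbb P(\mathcal X_{N,R}\in\cdot\,,\ Z_n>0),
$$
and write $Q[F]$ for $\int F\,\mathrm dQ$. Let $m_k^*$ be the sum of the laws of the $k!$ relabellings of $(H,H,\xi)$.

**Corollary 4.** *For every $\varphi\in C_c(E_k^+)$, we have $Q_{N,R}[\nu_k(\varphi)]\to m_k^*(\varphi)$.*

*Proof.* Tuples with $M_{u_1}<\dots<M_{u_k}$ contribute exactly $\Lambda_k(g)$, where
$$
g=\frac{\varphi(d,D,L+L')}{\prod_it(L_i+L_i')}
$$
is bounded and continuous. The density of $\xi_i+\xi_i'$ is $t^2ye^{-ty}$, and dividing it by $ty$ gives the density of $\xi_i$. Hence $\Lambda_k(g)\to\mathbb E\varphi(H,H,\xi)$. The other orderings of the $M_{u_i}$ give the other relabellings.

Finally, $\varphi$ vanishes when some mark is small. So tuples with exactly $j<k$ distinct entries contribute $O\big((N\log R)^{j-k}\Lambda_j(1)\big)$, which tends to $0$. ∎

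## 4. The survival probability

By (1), the mean offspring operator on functions of the length $x\in[0,N]$ is the positive operator
$$
Af(x)=f(x)+\frac1N\Big(2\int_0^xf-xf(x)\Big).
$$
Direct computation gives $A1=1+x/N$. It also shows that $(x-\ell)_+$ is an eigenfunction with eigenvalue $1-\ell/N$. Thus, for $0\le\ell\le R$,
$$
\mathbb EZ_n=1+\frac{nR}N,\qquad\mathbb E\sum_{u\in T_n}(|I_u|-\ell)_+=(R-\ell)\Big(1-\frac\ell N\Big)^n. \tag{4}
$$

Let $p_j(x)$ be the probability that an individual of length $x$ has descendants $j$ generations later. Then $p_0=1$ and $p_{j+1}=1-e^{-Ap_j}$. We need only an upper bound, since the moments will supply the lower bound.

**Lemma 5.** *For $j\ge1$ and $0<x\le N$,*
$$
p_j(x)\le\frac2j+\frac{2x}N. \tag{5}
$$
*Moreover, $\limsup\frac{N\log R}R\,p_n(R)\le1$.*

*Proof.* Put $\varepsilon=x/N$ and $b_j=\sup_{y\le x}p_j(y)$, so that $b_{j+1}\le1-e^{-(1+\varepsilon)b_j}$. The inequality $1/(1-e^{-y})\ge1/2+1/y$ gives
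$$
\frac1{b_{j+1}}\ge\frac12+\frac1{(1+\varepsilon)b_j}.
$$
Iterating, and then using Bernoulli's inequality,
$$
\frac1{b_j}\ge\frac{1-(1+\varepsilon)^{-j}}{2\varepsilon}\ge\frac j{2(1+j\varepsilon)}.
$$
This is (5).

For the second claim, set $j=\lfloor n/2\rfloor$, $\ell=\log R$ and $\kappa=2N/j+2\ell$. Define $w(x)\ge\kappa$ by
$$
w\log(w/\kappa)=x.
$$
Then $w(0)=\kappa$ and $(x+w)w'=w$. Integrating gives $2\int_0^xw-xw=(w^2-\kappa^2)/2$. So $q=w/N$ satisfies $Aq\le q+q^2/2$. Since $1-q\le e^{-q-q^2/2}$ for $q\ge0$, we obtain
$$
1-e^{-Aq}\le q. \tag{6}
$$

We claim that, for all $i\ge0$,
$$
p_{j+i}(x)\le q(x)+\frac2N\Big(1-\frac\ell N\Big)^i(x-\ell)_+. \tag{7}
$$
For $i=0$, this follows from (5) and $w\ge\kappa$. The induction step follows from (6), the eigenfunction property, and the inequality $1-e^{-y-y'}\le(1-e^{-y})+y'$ for $y,y'\ge0$.

Taking $i=n-j$ in (7) gives $Np_n(R)\le w(R)+2R^{1-t/2+o(1)}$. Finally, $\kappa\sim2\log R$, so the equation $w\log(w/\kappa)=R$ gives $w(R)\sim R/\log R$. ∎

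## 5. Proof of (a)

Identify a space with the sequence $\nu=(\nu_k)_{k\ge1}$. Let $\mathbb X$ be the closure of the set of these sequences in the product of the spaces of finite measures on the $E_k$, each with the weak topology. This is a Polish space, and it induces the marked Gromov-weak topology on spaces. It therefore suffices to prove weak convergence of laws on $\mathbb X$.

Write $|\nu|=\nu_1(E_1)$. The following identities extend to $\mathbb X$ by continuity:

- $\nu_k(E_k)=|\nu|^k$;
- each mark marginal of $\nu_k$ equals $|\nu|^{k-1}\nu_1$;
- $\nu_k(\varphi)\nu_l(\psi)=\nu_{k+l}(\varphi\otimes\psi)$.

In particular, the sets $\{|\nu|\le K\}$ are compact, and there is a single point $\mathbf 0$ of mass zero.

**Lemma 6.** *Let $m_k$, $k\ge1$, be measures on $E_k^+$ of mass at most $C^kk!$. Let $Q_j$ be measures on $\mathbb X$ with bounded total masses. Suppose that $Q_j[\nu_k(\varphi)]\to m_k(\varphi)$ for all $k$ and all $\varphi\in C_c(E_k^+)$, and that $Q_j[|\nu|]\to m_1(E_1^+)$.*

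*Then $(Q_j)$ is weakly relatively compact, and every limit point $Q$ satisfies $Q[\nu_k]=m_k$ for all $k\ge1$. These identities determine $Q$ on $\mathbb X\setminus\{\mathbf 0\}$.*

*Proof.* Tightness follows from Markov's inequality. Let $Q$ be a limit point and $\varphi\in C_c(E_k^+)$. The integrals of $\nu_k(\varphi)^2=\nu_{2k}(\varphi\otimes\varphi)$ converge, so uniform integrability gives $Q[\nu_k(\varphi)]=m_k(\varphi)$. Thus $Q[\nu_k]=m_k$ on $E_k^+$.

Fatou's lemma gives $Q[|\nu|]\le m_1(E_1^+)$. Hence $\nu_1$, and therefore every $\nu_k$, gives no mass to zero marks, $Q$-almost everywhere. This proves the identities.

They imply that $Q[e^{\lambda|\nu|}]<\infty$ for $\lambda<1/C$. So, for $\varphi\in C(E_k)$, the function $\lambda\mapsto Q[e^{-\lambda|\nu|}\nu_k(\varphi)]$ is analytic on $\operatorname{Re}\lambda>-1/C$. Its Taylor coefficients at $0$ are determined by the $m_l$, and hence so is the function.

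The functions $e^{-\lambda|\nu|}\nu_k(\varphi)$, with $\lambda>0$ and $k\ge1$, span a subalgebra of $C_0(\mathbb X\setminus\{\mathbf 0\})$. It separates points and vanishes nowhere, so it is dense by the Stone–Weierstrass theorem. ∎

Next we check that
$$
\mathbb E[\nu_k(\mathcal C)]=m_k^*. \tag{8}
$$
Integrating out $Y$ gives the ordered points $0<y_1<\dots<y_k$ the probability density $e^{-y_k}$. Under this density the spacings are independent $\mathrm{Exp}(1)$ variables. So the variables $a_i=d_P(y_i,y_{i+1})$ are independent. They are uniform, because
$$
\mathbb P(a_i\le h)=\int_0^\infty e^{-s}e^{-s(1/h-1)}\,\mathrm ds=h\qquad(0<h<1).
$$
Since $d_P(y_i,y_j)=H_{ij}$, summing over the $k!$ orderings proves (8).

Now apply Lemma 6 to $Q_{N,R}$ and to the measures $m_k^*$, which have mass $k!$. The total masses are bounded by Lemma 5, and the moments converge by Corollary 4. By (4),
$$
Q_{N,R}[|\nu|]=\frac{1+nR/N}{tR}\to1=m_1^*(E_1^+).
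$$
By (8), every limit point $Q$ agrees with the law of $\mathcal C$ on $\mathbb X\setminus\{\mathbf 0\}$. This accounts for mass $1$. Lemma 5 gives $Q(\mathbb X)\le1$, so $Q$ has no mass at $\mathbf 0$.

Thus $Q_{N,R}$ converges to the law of $\mathcal C$. Convergence of the total masses is the survival estimate, and dividing by them gives convergence of the conditional laws. This proves (a). ∎

## 6. Proof of (b)

It remains to show that the inner limit exists. Fix $R$ and let $N\to\infty$. Constants may now depend on $R$.

**The hypotheses of Lemma 6.** The total masses of the $Q_{N,R}$ are bounded, by (5).

In (3), $W_{\mathcal B}(x)$ is $N^{1-k}$ times a sum of $O(N^{|\mathcal B^\circ|})$ terms in $[0,1]$. So it is bounded, and it tends to $0$ unless $\mathcal B$ is binary. In the binary case it is a convergent Riemann sum in the $k-1$ variables $n_B/N$, since $(1-s_B/N)^{n_B}-e^{-s_Bn_B/N}\to0$ uniformly.

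Hence (3) converges. The measures $\Lambda_k$ live on a fixed compact set, so they converge weakly. As in Corollary 4, it follows that $Q_{N,R}[\nu_k(\varphi)]\to m_k(\varphi)$ for all $\varphi\in C_c(E_k^+)$, for some measure $m_k$, and that tuples with repeated entries do not contribute.

A genealogy is determined by a planar order of its leaves and the generations at which consecutive leaves split. So there are at most $k!\,n^{k-1}$ genealogies. The proof of Lemma 1, with no constraint on the intervals, shows that each is realised on average by at most $(1+R/N)^{kn}\le e^{ktR}$ tuples. Therefore $m_k(E_k^+)\le C^kk!$.

Differentiating (4) in $\ell$ shows that the mean number of $u\in T_n$ with $|I_u|>\ell$ tends to $(1+t(R-\ell))e^{-t\ell}$, for $0<\ell<R$. As $\ell\downarrow0$, this tends to $1+tR=\lim\mathbb EZ_n$. Hence $Q_{N,R}[|\nu|]\to m_1(E_1^+)>0$, and Lemma 6 applies.

**No mass at $\mathbf 0$.** Write $p_j=p_j(R)$. Since $p_{j+1}\ge1-e^{-(1-R/N)p_j}$, the bound (5) gives
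$$
p_j-p_{j+1}\le\frac RNp_j+\frac12p_j^2\le\frac C{N^2}\qquad(j\ge n).
$$
Let $0<\varepsilon\le1/(8R)$ and $j=\lceil8\varepsilon N\rceil$. By (5), a population of at most $\varepsilon N$ individuals survives $j$ more generations with probability at most $\varepsilon N(2/j+2R/N)\le1/2$. Thus
$$
\mathbb P(0<Z_n\le\varepsilon N)\le2(p_n-p_{n+j})\le\frac{2Cj}{N^2}.
$$
So $\limsup_NQ_{N,R}(|\nu|<\eta)=O(\eta)$ as $\eta\downarrow0$, and no limit point charges $\mathbf 0$. By Lemma 6, $Q_{N,R}$ converges to a nonzero measure. Hence $N\,\mathbb P(Z_n>0)$ has a positive limit, and the conditional laws converge in $\mathbb X$.

**The limit is a space.** We use the following consequence of [3, Theorem 3] and [7, Proposition 7.1]. A family of marked metric probability spaces is relatively compact in the marked Gromov-weak topology if its marks lie in one compact set, its diameters are bounded, and its $\delta$-covering numbers are bounded for each $\delta>0$.

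Consider $(T_n,d)$ with the uniform probability measure and the marks $(|I_u|,M_u)\in[0,R]^2$. Let $0<\varepsilon<1$ and $j=\lceil\varepsilon n\rceil$, and group the individuals by their ancestor in generation $n-j$. The groups have $d$-diameter $O(\varepsilon+1/n)$. By (4) and (5), their expected number is at most $(1+tR)(2/j+2R/N)$, which is $O(1/N)$ for fixed $\varepsilon$.

Conditionally on survival, each covering number therefore has bounded mean, and so does $|\nu|$. The pair formed by this marked space and $|\nu|$ is thus tight. Since $D$ is a continuous function of the marks, $\mathcal X_{N,R}$ is a continuous function of the pair. Applying the same function to a subsequential limit of the pair represents the limit law as the law of a random space. This proves (b). ∎
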